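\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\sgn}{sgn}

\title{Even-cycle-intersecting families larger than Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider families of permutations in which the quotient of any two distinct members has a cycle of even length. The Sylow $2$-subgroups of $S_n$ are such families, and they are known to have maximum size when $n$ is a power of two. We prove that for almost all $n$ they do not, the first case being $n=7$. Our families are obtained by gluing families of injective words. They have at least $2^n n^{-1/4-o(1)}$ members, whereas a Sylow subgroup can have as few as $2^n/(n+1)$, and they attain the exact maximum for all $n=2^a+2^b-2^c$ with $a\geq b>c\geq 0$. The same construction gives a lower bound of order $4^{n/3}$ for K\"orner's reversing families. Finally, we show that Sylow subgroups also fail to be extremal in the corresponding problem for every odd prime.
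\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper is about an extremal problem in the symmetric group $S_n$. A family $\mathcal{F}\subseteq S_n$ is \textbf{even-cycle-intersecting} if $\sigma^{-1}\pi$ has a cycle of even length for all distinct $\sigma,\pi\in\mathcal{F}$. It is \textbf{reversing} if $\sigma^{-1}\pi$ always has a cycle of length two. We write $E(n)$ and $R(n)$ for the largest sizes of such families, so that $R(n)\leq E(n)$. The basic example of an even-cycle-intersecting family is a \textbf{Sylow $2$-subgroup} $P_n$ of $S_n$, which gives
\begin{equation}\label{eq:sylow}
	E(n)\geq |P_n| = 2^{n-s(n)}
\end{equation}
where $s(n)$ is the number of ones in the binary expansion of $n$.

K\"orner conjectured that $R(n)$ grows at most exponentially. Reversing families were studied by F\"uredi, Kantor, Monti and Sinaimeri~\cite{FKMS}, whose lower bound of order $8^{n/5}=(1.515\ldots)^n$ is the best one that we know of. Superexponential upper bounds were found by Cibulka~\cite{Cibulka} and by Harcos and Solt\'esz~\cite{Harcos_Soltesz}. Recently, Lindzey~\cite{Lindzey} confirmed the conjecture by proving
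\begin{equation}\label{eq:lindzey}
	E(n)\leq 2^{n-1},
\end{equation}
an analogue for permutations of the eventown theorem of Berlekamp and Graver~\cite{Berlekamp,Graver}. If $n$ is a power of two, then \eqref{eq:sylow} and \eqref{eq:lindzey} coincide. For other values of $n$ they differ by a factor that can be as large as $(n+1)/2$. This leaves the question of whether the Sylow subgroups are always extremal.

We answer this question in the negative. Figure~\ref{fig:seven} shows an even-cycle-intersecting family of $32$ permutations in $S_7$, while $|P_7|=16$. In general we prove that
\begin{equation}\label{eq:introasymptotics}
	E(n)\geq 2^n\, n^{-1/4-o(1)}
\end{equation}
as $n\to\infty$, and that $E(n)/|P_n|\geq n^{1/4-o(1)}$ on a set of integers of density one. We also show that our families have maximum size whenever the ones that follow the leading binary digit of $n$ are consecutive. For instance, if $n=2^k-1$ with $k\geq2$, then $E(n)=2^{n-2}$, which is $(n+1)/4$ times the order of $P_n$. We do not determine $E(n)$ for every $n$; the first undecided value is $n=13$.

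\begin{figure}[t]
	\centering
	\begin{tabular}{| c | c |}
		\hline
		first three letters & $(a,b,c,d)$ \\
		\hline
		$1\,2\,3$ & $(4,5,6,7)$ \\
		$2\,1\,4$ & $(3,5,6,7)$ \\
		$3\,4\,1$ & $(2,5,6,7)$ \\
		$4\,3\,2$ & $(1,5,6,7)$ \\
		\hline
	\end{tabular}
	\qquad\qquad
	\begin{tabular}{| c c |}
		\hline
		\multicolumn{2}{|c|}{last four letters} \\
		\hline
		$a\,b\,c\,d$ & $c\,d\,a\,b$ \\
		$b\,a\,c\,d$ & $d\,c\,a\,b$ \\
		$a\,b\,d\,c$ & $c\,d\,b\,a$ \\
		$b\,a\,d\,c$ & $d\,c\,b\,a$ \\
		\hline
	\end{tabular}
	\caption{An even-cycle-intersecting family of size $32$ in $S_7$, in one-line notation. Each of the four beginnings on the left is followed by each of the eight endings on the right.}
	\label{fig:seven}
\end{figure}

The idea behind the construction is to work with injective \textbf{words} in place of permutations. The usual product of two families reserves a separate set of letters for each factor. A family of words can instead borrow letters from the next factor at no cost. In Figure~\ref{fig:seven}, the first factor uses four letters but occupies only three positions.

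After fixing notation in Section~\ref{sec:preliminaries}, we proceed as follows.
\begin{description}
	\item[Section~\ref{sec:gluing}.] We describe three operations on families of words and obtain our building blocks in Proposition~\ref{prop:runs}.
	\item[Section~\ref{sec:size}.] We estimate $E(n)$.
	\begin{description}
		\item[Section~\ref{sec:lower}.] A lower bound in terms of binary digits in Theorem~\ref{thm:lower}.
		\item[Section~\ref{sec:exact}.] Exact values in Theorem~\ref{thm:exact}.
		\item[Section~\ref{sec:asymptotics}.] The precise form of \eqref{eq:introasymptotics} in Theorem~\ref{thm:asymptotics}.
	\end{description}
	\item[Section~\ref{sec:reversing}.] We give a lower bound for $R(n)$ of order $4^{n/3}=(1.587\ldots)^n$; see Theorem~\ref{thm:reversing}.
	\item[Section~\ref{sec:generalization}.] We replace even cycles by cycles of length divisible by a prime $p$; see Theorem~\ref{thm:p}.
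\end{description}
Section~\ref{sec:conclusion} lists what remains open, and an estimate for binary expansions is proved in the appendix. Our proofs do not use \eqref{eq:lindzey}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Words and their cycles}

Let $[n]=\{1,2,\dots,n\}$. A \textbf{word} of length $m$ on $n$ letters is an injective map $x:[m]\to[n]$. The elements of $[m]$ are the \textbf{positions} and those of $[n]$ are the \textbf{letters}. When convenient, we use other sets of the same sizes. A \textbf{cycle} of length $r$ of a pair of words $(x,y)$ is a cyclic sequence of distinct positions $i_1,i_2,\dots,i_r$ such that
\begin{equation*}
	y(i_t)=x(i_{t+1}), \qquad t=1,2,\dots,r,
\end{equation*}
where $i_{r+1}=i_1$. If $m=n$, these are the cycles of the permutation $x^{-1}y$.

A cycle is preserved if we extend both words to further positions, if we delete positions outside the cycle, or if we rename the letters of both words in the same way. Two words that have a cycle of length greater than one are distinct.

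\begin{definition}
Let $L\subseteq\{2,3,\dots\}$. A family of words is \textbf{$L$-intersecting} if every pair of distinct members has a cycle whose length belongs to $L$. For $m\leq n$, we denote by $F_L(m,n)$ the largest size of an $L$-intersecting family of words of length $m$ on $n$ letters. We set $F_L(n)=F_L(n,n)$ and $F_L(0)=1$.
\end{definition}

We write $E$ for $F_L$ when $L$ consists of the even numbers, and $R$ when $L=\{2\}$. This agrees with the notation of Section~\ref{sec:introduction}.

\subsection{Runs in binary expansions}

A \textbf{run} is an integer of the form $2^b-2^c$ with $b>c\geq0$, that is, a positive integer whose binary ones are consecutive. For $m\geq0$, let $\rho(m)$ be the least number of runs with sum $m$. In particular $\rho(0)=0$. The runs are allowed to overlap. For example, $21=(10101)_2$ has three blocks of ones, but $21=14+7$ and $\rho(21)=2$.

For $n\geq1$, let $w(n)$ be the number of pairs of adjacent ones in the binary expansion of $n$ after its leading digit has been deleted. Thus $w(6)=0$, $w(7)=1$ and $w(15)=2$.

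\section{Gluing families of words}\label{sec:gluing}

In this section we construct large families of words whose length is a run.

\begin{proposition}\label{prop:runs}
For all $a\geq0$ we have $E(2^a)\geq 2^{2^a-1}$. For every run $m=2^b-2^c$ we have
\begin{equation*}
	E(m,2^b)\geq 2^{m-1}.
\end{equation*}
\end{proposition}

The first statement is a special case of \eqref{eq:sylow}. The second one is useful because of the following gluing lemma. For $m=n$, the lemma is the standard direct product of two families of permutations.

\begin{lemma}\label{lem:gluing}
For every $L$ and all $m\leq n\leq N$ we have
\begin{equation*}
	F_L(N)\geq F_L(m,n)\,F_L(N-m).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be an $L$-intersecting family of words $[m]\to[n]$, and let $\mathcal{Y}\subseteq S_{N-m}$ be $L$-intersecting. For each $x\in\mathcal{X}$, fix a bijection $\iota_x$ from $[N-m]$ to the set $[N]\setminus x([m])$ of unused letters. For $x\in\mathcal{X}$ and $y\in\mathcal{Y}$, the sequence
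\begin{equation*}
	x(1),\dots,x(m),\ \iota_x(y(1)),\dots,\iota_x(y(N-m))
\end{equation*}
is a permutation of $[N]$.

Consider the permutations obtained from two different pairs $(x,y)$ and $(x',y')$. If $x\neq x'$, they have a cycle with length in $L$ within the first $m$ positions. If $x=x'$, their last $N-m$ entries arise from $y\neq y'$ by the same renaming of letters, and so they have such a cycle within those positions.
\end{proof}

The proof of Proposition~\ref{prop:runs} needs two more operations. The first is the wreath product by which Sylow subgroups are classically built, applied here to words.

\begin{lemma}\label{lem:doubling}
For all $m\leq n$ we have $E(2m,2n)\geq 2^m E(m,n)$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be an even-cycle-intersecting family of words $[m]\to[n]$. For $x\in\mathcal{X}$ and $e\in\mathbb{Z}_2^m$, define the word
\begin{equation}\label{eq:doubling}
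	x_e:[m]\times\mathbb{Z}_2\to[n]\times\mathbb{Z}_2, \qquad (i,u)\mapsto (x(i),u+e_i).
\end{equation}
Take two different pairs $(x,e)$ and $(y,f)$. If $i_1,\dots,i_r$ is a cycle of $(x,y)$, then
\begin{equation*}
	y_f(i_t,u)=x_e(i_{t+1},\,u+f_{i_t}-e_{i_{t+1}}).
\end{equation*}
Hence $\{i_1,\dots,i_r\}\times\mathbb{Z}_2$ is a union of cycles of $(x_e,y_f)$, and their lengths are multiples of $r$. If $x\neq y$, we can choose $r$ to be even. If $x=y$, then $e_i\neq f_i$ for some $i$, and $\{i\}\times\mathbb{Z}_2$ is a cycle of length two.
\end{proof}

The second operation is the analogue of puncturing a parity check code.

\begin{lemma}\label{lem:puncturing}
For all $n\geq2$ we have $E(n-1,n)\geq E(n)/2$.
\end{lemma}
\begin{proof}
In an even-cycle-intersecting family in $S_n$, at least half of the members have the same sign. If $\sigma\neq\pi$ are two of these, then $\sigma^{-1}\pi$ is an even permutation. Its number of cycles of even length is therefore even and positive, so one of these cycles avoids the position $n$. Restricting the chosen members to $[n-1]$ gives the required family.
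\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runs}]
By Lemma~\ref{lem:doubling}, if the inequality $E(m,n)\geq2^{m-1}$ holds for $(m,n)$, then it also holds for $(2m,2n)$. It holds for $(1,1)$, and this proves the first statement.

Now put $k=b-c\geq1$. By the first statement and Lemma~\ref{lem:puncturing}, the inequality holds for $(2^k-1,2^k)$. Doubling $c$ times shows that it holds for $(2^b-2^c,2^b)$.
\end{proof}

\begin{example}\label{ex:klein}
The even permutations in $P_4$ form the Klein four-group. Deleting their last position gives the words
\begin{equation}\label{eq:klein}
	1\,2\,3,\qquad 2\,1\,4,\qquad 3\,4\,1,\qquad 4\,3\,2.
\end{equation}
Gluing these words to $P_4$ by Lemma~\ref{lem:gluing} yields the family in Figure~\ref{fig:seven}.
\end{example}

\section{The size of even-cycle-intersecting families}\label{sec:size}

\subsection{A lower bound in terms of binary digits}\label{sec:lower}

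Compared with $2^n$, the Sylow subgroup loses a factor of two for each binary one of $n$. Gluing allows us to pay this factor only once for a whole run.

\begin{theorem}\label{thm:lower}
Let $n=2^a+m$ with $0\leq m<2^a$. Then
\begin{equation}\label{eq:lower}
	E(n)\geq 2^{\,n-1-\rho(m)}.
\end{equation}
\end{theorem}
\begin{proof}
Write $m=r_1+\dots+r_t$ as a sum of $t=\rho(m)$ runs, and set $n_j=2^a+r_1+\dots+r_j$. If $r_j=2^b-2^c$, then $2^c\leq r_j<2^a$, and therefore $2^b=r_j+2^c\leq n_j$. So Lemma~\ref{lem:gluing} and Proposition~\ref{prop:runs} give
\begin{equation*}
	E(n_j)\geq E(r_j,2^b)\,E(n_{j-1})\geq 2^{r_j-1}E(n_{j-1})
\end{equation*}
for $j=1,2,\dots,t$. Since $E(n_0)\geq2^{2^a-1}$ and $n_t=n$, we obtain \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:sylow}
For all $n\geq1$ we have $E(n)\geq2^{w(n)}|P_n|$. In particular, the Sylow $2$-subgroups are not extremal if $w(n)>0$.
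\end{corollary}
\begin{proof}
In the notation of Theorem~\ref{thm:lower}, the binary expansion of $m$ has $s(n)-1$ ones. They form $s(n)-1-w(n)$ maximal blocks, and each block is a run. Hence $\rho(m)\leq s(n)-1-w(n)$, and the result follows from \eqref{eq:sylow} and \eqref{eq:lower}.
\end{proof}

\subsection{Exact values}\label{sec:exact}

When a single run suffices, our families have maximum size.

\begin{theorem}\label{thm:exact}
Let $n=2^a+2^b-2^c$ with $a\geq b>c\geq0$. Then
\begin{equation*}
	E(n)=2^{n-2}=2^{\,b-c-1}\,|P_n|.
\end{equation*}
\end{theorem}

\begin{example}
Together with the case of powers of two, Theorem~\ref{thm:exact} gives $E(n)$ for every $n\leq20$ except $n=13$. The first values are listed in Table~\ref{tab:values}.
\end{example}

\begin{table}[t]
	\centering
	\begin{tabular}{| c | c c c c c c c c c c c c c c |}
		\hline
		$n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 \\
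		\hline
		$\log_2|P_n|$ & 1 & 3 & 3 & 4 & 4 & 7 & 7 & 8 & 8 & 10 & 10 & 11 & 11 & 15 \\
		$\log_2E(n)$ & 1 & 3 & 3 & 4 & \textbf{5} & 7 & 7 & 8 & \textbf{9} & 10 & $[10,11]$ & \textbf{12} & \textbf{13} & 15 \\
		\hline
	\end{tabular}
	\caption{Values of $E(n)$. The bold entries exceed the order of a Sylow subgroup.}
	\label{tab:values}
\end{table}

To see that the construction is optimal, we use a linear independence argument in a Clifford algebra. It rests on two classical ideas: Schur's lifting of permutations in the basic spin representation~\cite{Schur}, and the degeneration of this representation modulo an odd prime that divides $n$, see Wales~\cite{Wales}. We prove directly what we need.

\begin{lemma}\label{lem:upper}
If $n$ has an odd prime divisor, then $E(n)\leq2^{n-2}$.
\end{lemma}
\begin{proof}
Let $p$ be an odd prime that divides $n$. Let $C$ be the algebra over $\mathbb{F}_p$ with generators $e_1,\dots,e_n$ and relations $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. It has a basis of increasing products $e_I$ with $I\subseteq[n]$, and it is graded by the parity of $|I|$. Let $\tau:C\to\mathbb{F}_p$ be the coefficient of $e_\emptyset=1$. Since $\tau(e_Ie_J)=0$ for $I\neq J$, we have $\tau(gh)=\tau(hg)$ for all $g,h\in C$. The group $S_n$ acts on $V=\operatorname{span}(e_1,\dots,e_n)$ by permuting the generators.

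\textbf{Part 1.} We first lift permutations to $C$. The element $\alpha_{ij}=e_i-e_j$ satisfies $\alpha_{ij}^2=2$, and the map $v\mapsto-\alpha_{ij}v\alpha_{ij}^{-1}$ acts on $V$ as the transposition $(i\ j)$. Given a factorization of $\sigma\in S_n$ into transpositions, we call the corresponding product $\tilde\sigma$ of elements $\alpha_{ij}$ a lift of $\sigma$. Then
\begin{equation*}
	\tilde\sigma v\tilde\sigma^{-1}=\sgn(\sigma)\,\sigma(v), \qquad v\in V.
\end{equation*}
The quotient of two lifts of $\sigma$ is therefore even and commutes with every $e_i$. It must be a scalar, because $e_ie_Ie_i^{-1}=\pm e_I$, with a minus sign whenever $|I|$ is even and $i\in I$. So lifts are unique up to non-zero scalars. In particular, $\tilde\sigma^{-1}\tilde\pi$ is a multiple of any lift of $\sigma^{-1}\pi$.

Suppose that $\sigma^{-1}\pi=\gamma\delta$, where $\gamma$ is a cycle of even length with support $I$, and $\delta$ fixes $I$ pointwise. We write $\gamma$ as a product of $|I|-1$ transpositions inside $I$, and $\delta$ as a product of transpositions outside $I$. Then $\tilde\gamma$ is a combination of elements $e_J$ with $J\subseteq I$ of odd size, while $\tilde\delta$ is a combination of elements $e_K$ with $K\cap I=\emptyset$. Hence $\tau(\tilde\gamma\tilde\delta)=0$. If we fix one lift for each member of an even-cycle-intersecting family $\mathcal{F}$, we conclude that
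\begin{equation}\label{eq:orthogonality}
	\tau(\tilde\sigma^{-1}\tilde\pi)=
	\begin{cases}
		1 & \text{if } \sigma=\pi,\\
		0 & \text{if } \sigma\neq\pi,
	\end{cases}
	\qquad \sigma,\pi\in\mathcal{F}.
\end{equation}

\textbf{Part 2.} Let $U\subset V$ consist of the vectors whose coordinates sum to zero, and let $A$ be the unital subalgebra generated by $U$. It contains all lifts and their inverses. As $p$ divides $n$, the vector $z=e_1+\dots+e_n$ lies in $U$. It anticommutes with every element of $U$, so $zA$ is a two-sided ideal of $A$.

The functional $\tau$ vanishes on $zA$. Indeed, if $g\in A$ is even, then $zg$ is odd and $\tau(zg)=0$. If $g\in A$ is odd, then $\tau(zg)=\tau(gz)=-\tau(zg)$, and again $\tau(zg)=0$ because $p$ is odd.

Suppose now that $\sum_{\pi\in\mathcal{F}}c_\pi\tilde\pi\in zA$. Multiplying on the left by $\tilde\sigma^{-1}$ and using \eqref{eq:orthogonality} gives $c_\sigma=0$ for each $\sigma\in\mathcal{F}$. Hence $|\mathcal{F}|\leq\dim A/zA$. If $z,u_1,\dots,u_{n-2}$ is a basis of $U$, then $A/zA$ is spanned by the increasing products of distinct $u_i$. Its dimension is therefore at most $2^{n-2}$.
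\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The number $m=2^b-2^c$ is a run with $0<m<2^a$. Theorem~\ref{thm:lower} gives $E(n)\geq2^{n-2}$. Since $2^a<n<2^{a+1}$, the integer $n$ has an odd prime divisor, and Lemma~\ref{lem:upper} gives equality. The second expression follows from $s(n)=1+b-c$.
\end{proof}

Gluing also transfers the upper bound to words, and shows that our building blocks cannot be improved by using more letters.

\begin{corollary}\label{cor:words}
For all $n\geq m\geq1$ we have $E(m,n)\leq2^{m-1}$. Equality holds if $m=2^b-2^c$ is a run and $n\geq2^b$.
\end{corollary}
\begin{proof}
Choose $a$ with $2^a>n$, and set $N=2^a+m$, which is not a power of two. By Lemma~\ref{lem:upper}, Lemma~\ref{lem:gluing} and Proposition~\ref{prop:runs},
\begin{equation*}
	2^{N-2}\geq E(N)\geq E(m,n)\,2^{2^a-1}.
\end{equation*}
This is the claimed inequality. The case of equality follows from Proposition~\ref{prop:runs}.
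\end{proof}

For $m=n$, the inequality in Corollary~\ref{cor:words} is Lindzey's bound \eqref{eq:lindzey}.

\subsection{Asymptotic behaviour}\label{sec:asymptotics}

An integer with $a$ binary digits can have about $a/2$ blocks of ones. Overlapping runs reduce the cost to about $a/4$.

\begin{theorem}\label{thm:asymptotics}
Let $n\geq2$ and $a=\lfloor\log_2n\rfloor$. Then
\begin{equation}\label{eq:asymptotics}
	\log_2E(n)\geq n-1-\frac{a}{4}-3a^{2/3}.
\end{equation}
Moreover, for every $\varepsilon>0$, the integers $n$ with $E(n)\geq n^{1/4-\varepsilon}\,|P_n|$ have natural density one.
\end{theorem}
\begin{proof}
Inequality \eqref{eq:asymptotics} follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:digits} in the appendix, applied to $m=n-2^a$.

For the second statement, choose $n$ uniformly from $[X]$, and let $k=\lfloor\log_2X-\sqrt{\log_2X}\rfloor$. As $X\to\infty$, we have $2^k/X\to0$. Hence $n\geq2^k$ with probability tending to one, and the last $k$ digits of $n$ are within total variation distance $o(1)$ of $k$ independent uniform digits. Among $k$ such digits, the number of pairs of adjacent ones has mean $(k-1)/4$ and variance $O(k)$. By Chebyshev's inequality, $w(n)\geq(1/4-\varepsilon)\log_2n$ with probability tending to one. Corollary~\ref{cor:sylow} completes the proof.
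\end{proof}

\begin{remark}
The constant $1/4$ in \eqref{eq:asymptotics} is the best that Theorem~\ref{thm:lower} can give. By a theorem of Reitwiesner~\cite{Reitwiesner}, an expansion with no two adjacent non-zero digits has the fewest terms among all representations as a signed sum of powers of two. Thus $m=(4^k-1)/3$, which has $2k-1$ digits, needs at least $k$ terms, and so $\rho(m)\geq k/2$.
\end{remark}

\section{Connection with reversing families}\label{sec:reversing}

Lemma~\ref{lem:doubling} is not available for reversing families, because doubling can turn a cycle of length two into one of length four. Lemma~\ref{lem:gluing}, however, holds for every set of cycle lengths.

\begin{theorem}\label{thm:reversing}
For all $n\geq1$ we have
\begin{equation}\label{eq:reversing}
	R(n)\geq2^{\lfloor(2n-1)/3\rfloor}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:growth}
	\lim_{N\to\infty}R(N)^{1/N}=\sup_{n\geq m\geq1}R(m,n)^{1/m}\geq4^{1/3}.
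\end{equation}
\end{theorem}
\begin{proof}
The four words in \eqref{eq:klein} form a reversing family. The pairs $(123,214)$ and $(341,432)$ have a cycle on the positions $1,2$. The pairs $(123,341)$ and $(214,432)$ have one on $1,3$. The pairs $(123,432)$ and $(214,341)$ have one on $2,3$. So $R(3,4)\geq4$, and Lemma~\ref{lem:gluing} gives $R(n)\geq4R(n-3)$ for $n\geq4$. Since $R(1)=1$ and $R(2),R(3)\geq2$, we obtain \eqref{eq:reversing} by induction.

For $N\geq n\geq m\geq1$, repeated gluing gives $R(N)\geq R(m,n)^{\lfloor(N-n)/m\rfloor}$. Hence the lower limit of $R(N)^{1/N}$ is at least the supremum in \eqref{eq:growth}. Conversely, every $R(N)^{1/N}$ is one of the terms in this supremum.
\end{proof}

The words in \eqref{eq:klein} are the translates of one word by an elementary abelian $2$-group. The next result shows that no family of this kind improves the constant $4^{1/3}$.

\begin{proposition}\label{prop:abelian}
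Let $H\leq S_n$ be an elementary abelian $2$-group, and let $x$ be a word of length $m$ on $n$ letters. If the words $h\circ x$ with $h\in H$ are distinct and form a reversing family, then $|H|\leq4^{m/3}$.
\end{proposition}
\begin{proof}
Let $T$ be the set of letters in $x$. Comparing $x$ with $h\circ x$ shows that every $h\neq1$ interchanges two elements of $T$. Let $T_1,\dots,T_q$ be the non-empty intersections of $T$ with the orbits of $H$, and put $t_j=|T_j|$. Since $H$ is abelian, all elements of $T_j$ have the same stabilizer $K_j$.

Choose a subgroup $H_j\supseteq K_j$ that is maximal subject to containing no element that interchanges two elements of $T_j$. For every $h\notin H_j$, the set $H_j\cup hH_j$ is a larger subgroup, and so $hH_j$ contains such an element. Two elements that interchange the same pair lie in the same coset of $K_j$. Therefore
\begin{equation*}
	|H:H_j|\leq1+\binom{t_j}{2}.
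\end{equation*}
The index is a power of two, so for $t_j=1,2,3,4,5$ it is at most $1,2,4,4,8$, respectively. For $t\geq6$ we have $1+\binom{t}{2}\leq4^{t/3}$. Indeed, equality holds at $t=6$, and each further step multiplies the left-hand side by at most $7/5<4^{1/3}$. In all cases $|H:H_j|\leq4^{t_j/3}$.

The subgroups $H_j$ have trivial intersection, and hence $|H|\leq\prod_j|H:H_j|\leq4^{m/3}$.
\end{proof}

\section{Generalization to arbitrary primes}\label{sec:generalization}

Fix a prime $p$, and write $E_p$ for $F_L$ when $L$ consists of the positive multiples of $p$. Thus $E_p(n)$ is the largest size of a family in $S_n$ in which all quotients of distinct members have order divisible by $p$. A Sylow $p$-subgroup $P_{n,p}$ of $S_n$ is such a family, and
\begin{equation}\label{eq:legendre}
	|P_{n,p}|=p^{(n-s_p(n))/(p-1)}
\end{equation}
where $s_p(n)$ is the sum of the digits of $n$ in base $p$. Let $w_p(n)$ be the number of pairs of adjacent digits that are both equal to $p-1$, after the leading digit has been deleted.

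\begin{theorem}\label{thm:p}
For every prime $p$ and all $n\geq1$ we have
\begin{equation}\label{eq:p}
	E_p(n)\geq p^{w_p(n)}\,|P_{n,p}|.
\end{equation}
For every $\varepsilon>0$, the integers $n$ with $E_p(n)\geq n^{1/p^2-\varepsilon}\,|P_{n,p}|$ have natural density one.
\end{theorem}

The sign of a permutation has no counterpart on $S_n$ when $p$ is odd. It does have one on the Sylow subgroup, and this is enough to extend Proposition~\ref{prop:runs}.

\begin{lemma}\label{lem:pruns}
If $m=p^b-p^c$ with $b>c\geq0$, then $E_p(m,p^b)\geq p^{\,m/(p-1)-1}$.
\end{lemma}
\begin{proof}
Put $k=b-c$. We realize $P_{p^k,p}$ as the group of all permutations
\begin{equation*}
	x_e:(i,u)\mapsto(x(i),u+e_i)
\end{equation*}
of $[p^{k-1}]\times\mathbb{Z}_p$, where $x\in P_{p^{k-1},p}$ and each $e_i$ lies in the cyclic group $\mathbb{Z}_p$. The map $x_e\mapsto\sum_ie_i$ is a homomorphism onto $\mathbb{Z}_p$. Let $Q$ be its kernel.

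We claim that no element of $Q$ has exactly one cycle of length greater than one. Suppose that $x_e$ has exactly one such cycle. If $x$ is the identity, then exactly one $e_i$ is non-zero. Otherwise, let $Z$ be a cycle of $x$ of length greater than one. Every point of $Z\times\mathbb{Z}_p$ is moved, so these points form the single cycle of $x_e$, which requires $\sum_{i\in Z}e_i\neq0$. All other points are fixed, so $e_i=0$ for $i\notin Z$. In both cases $x_e\notin Q$, as claimed.

Hence every non-identity element of $Q$ has at least two cycles of length divisible by $p$. Deleting one position from the members of $Q$ shows that the inequality
\begin{equation}\label{eq:pgadget}
	E_p(m',n')\geq p^{\,m'/(p-1)-1}
\end{equation}
holds for $(m',n')=(p^k-1,p^k)$.

Next, replace $\mathbb{Z}_2$ by $\mathbb{Z}_p$ in \eqref{eq:doubling}. The two cases in the proof of Lemma~\ref{lem:doubling} then produce a cycle whose length is a multiple of $r$ and a cycle of length $p$, respectively. Therefore $E_p(pm',pn')\geq p^{m'}E_p(m',n')$, and \eqref{eq:pgadget} passes from $(m',n')$ to $(pm',pn')$. Applying this $c$ times proves the lemma.
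\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We use induction on the number of maximal blocks of digits $p-1$ below the leading digit of $n$. If there are none, then $w_p(n)=0$ and the Sylow subgroup gives \eqref{eq:p}.

Otherwise, suppose that one such block occupies the exponents $c,\dots,b-1$, and put $m=p^b-p^c$. Then $n\geq p^b$, and the expansion of $n-m$ is obtained by replacing this block by zeros. With \eqref{eq:legendre}, this gives
\begin{equation*}
	w_p(n)=w_p(n-m)+b-c-1,
	\qquad
	|P_{n,p}|=p^{\,m/(p-1)-(b-c)}\,|P_{n-m,p}|.
\end{equation*}
By Lemma~\ref{lem:gluing}, Lemma~\ref{lem:pruns} and the induction hypothesis,
\begin{equation*}
	E_p(n)\geq p^{\,m/(p-1)-1}\,p^{w_p(n-m)}\,|P_{n-m,p}|=p^{w_p(n)}\,|P_{n,p}|.
\end{equation*}
The density statement follows as in the proof of Theorem~\ref{thm:asymptotics}. Among $k$ independent uniform digits in base $p$, the number of adjacent pairs $(p-1,p-1)$ has mean $(k-1)/p^2$ and variance $O(k)$.
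\end{proof}

\section{Conclusion and further research}\label{sec:conclusion}

We have shown that, for every prime $p$ and almost every $n$, the Sylow $p$-subgroups of $S_n$ are not the largest families whose quotients have order divisible by $p$. They are too small by a power of $n$. For $p=2$, our families have maximum size whenever $n=2^a+2^b-2^c$ with $a\geq b>c\geq0$.

The order of magnitude of $E(n)$ for general $n$ remains open. It lies between $2^nn^{-1/4-o(1)}$ and $2^{n-1}$, and we do not know whether $E(n)/2^n$ is bounded away from zero. By Corollary~\ref{cor:words}, each application of Lemma~\ref{lem:gluing} costs a factor of at least two. Progress along these lines therefore requires good families of words whose length is not a run. The first test case is length five. If $E(5,13)=16$, then gluing with $P_8$ gives $E(13)=2^{11}$.

For reversing families, the growth constant in \eqref{eq:growth} lies between $4^{1/3}$ and $2$. A single reversing family of more than $4^{m/3}$ words of length $m$, on any number of letters, would raise the lower bound. By Proposition~\ref{prop:abelian}, such a family cannot be a regular orbit of an elementary abelian $2$-group acting on the letters.

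\appendix
\section{Appendix: sums of runs}

The estimate below was needed for Theorem~\ref{thm:asymptotics}.

\begin{lemma}\label{lem:digits}
If $a\geq1$ and $0\leq m<2^a$, then $\rho(m)\leq a/4+3a^{2/3}$.
\end{lemma}
\begin{proof}
Write $m$ with exactly $a$ binary digits, the most significant one first. Let $u(t)$ be the number of ones among the first $t$ digits. Consider the least concave majorant of the points $(t,u(t))$ for $t=0,1,\dots,a$. Its vertices are among these points, and they cut the string of digits into segments, one for each edge. Let $q$ be the number of segments.

The edges have distinct slopes. An edge of horizontal length $\ell$ has slope $h/\ell$ for an integer $0\leq h\leq\ell$. Hence, for $T\geq1$, at most $\sum_{1\leq\ell\leq T}(\ell+1)\leq2T^2$ edges have length at most $T$, and at most $a/T$ edges are longer. Taking $T=a^{1/3}$ gives $q\leq3a^{2/3}$.

Now consider a segment with $\ell$ digits, of which $h$ are ones. Split it into a head of $\ell-h$ digits and a tail of $h$ digits, and let $k$ be the number of ones in the head. Since the points $(t,u(t))$ lie on or below the majorant,
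\begin{equation*}
	k\leq(\ell-h)\,\frac{h}{\ell}\leq\frac{\ell}{4}.
\end{equation*}
The tail contains $h-k$ ones, and therefore exactly $k$ zeros.

Let $e$ be the lowest exponent in the segment. Let $b_1,\dots,b_k$ be the exponents of the ones in the head, and let $c_1,\dots,c_k$ be the exponents of the zeros in the tail. Then $b_i\geq e+h>c_i$, and the contribution of the segment to $m$ equals
\begin{equation*}
	\left(2^{e+h}-2^{e}\right)+\sum_{i=1}^{k}\left(2^{b_i}-2^{c_i}\right).
\end{equation*}
This is a sum of at most $\ell/4+1$ runs. Adding over all segments gives $\rho(m)\leq a/4+q$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Berlekamp}
E.~R. Berlekamp, On subsets with intersections of even cardinality, \emph{Canad. Math. Bull.} \textbf{12} (1969), 471--474.

\bibitem{Cibulka}
J.~Cibulka, Maximum size of reverse-free sets of permutations, \emph{SIAM J. Discrete Math.} \textbf{27} (2013), 232--239.

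\bibitem{FKMS}
Z.~F\"uredi, I.~Kantor, A.~Monti and B.~Sinaimeri, On reverse-free codes and permutations, \emph{SIAM J. Discrete Math.} \textbf{24} (2010), 964--978.

\bibitem{Graver}
J.~E. Graver, Boolean designs and self-dual matroids, \emph{Linear Algebra Appl.} \textbf{10} (1975), 111--128.

\bibitem{Harcos_Soltesz}
G.~Harcos and D.~Solt\'esz, New bounds on even cycle creating Hamiltonian paths using expander graphs, \emph{Combinatorica} \textbf{40} (2020), 435--454.

\bibitem{Lindzey}
N.~Lindzey, An eventown result for permutations, arXiv:2601.12613 (2026).

\bibitem{Reitwiesner}
G.~W. Reitwiesner, Binary arithmetic, \emph{Advances in Computers} \textbf{1} (1960), 231--308.

\bibitem{Schur}
I.~Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} \textbf{139} (1911), 155--250.

\bibitem{Wales}
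D.~B. Wales, Some projective representations of $S_n$, \emph{J. Algebra} \textbf{61} (1979), 37--57.

\end{thebibliography}

\end{document}
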